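# A short proof of the universality theorem for nonnegative matrix factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shitov proved that the zero set of any polynomial in the unit cube is strongly equivalent to the space of size-$k$ nonnegative factorizations of some matrix. We give a short, self-contained proof, based on one explicit block matrix and one chain of inequalities. Our matrix has rank $k$, so we also obtain universality when the size of the factorization equals the ordinary rank, a case Shitov left open. In particular, deciding whether the nonnegative rank equals the rank is $\exists\mathbb R$-complete.

## 1. Introduction

Let $\mathcal F\subseteq\mathcal K$ be ordered fields, for instance $\mathbb Q\subset\mathbb R$. For a nonnegative matrix $M$ over $\mathcal F$, let $\operatorname{fact}_+(M,k)$ be the set of tuples $(A_1,\dots,A_k)$ of nonnegative rank-one matrices over $\mathcal K$ such that
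$$A_1+\dots+A_k=M,\qquad A_1\succ\dots\succ A_k .$$
Here $\succ$ is the lexicographic order, with matrices read row by row. For $f\in\mathcal F[t_1,\dots,t_n]$, $n\ge1$, put
$$X(f)=\{t\in\mathcal K^n:\ f(t)=0,\ \ 0\le t_i\le 1\text{ for all }i\}.$$

A *rational projection* is a bijection between two sets that forgets the last few coordinates and whose inverse is given by rational functions over $\mathcal F$. *Strong equivalence* is the equivalence relation generated by rational projections and permutations of coordinates.

**Universality Theorem** (Shitov [7]). *Let $\mathcal K$ be real closed. For every $f$ there are a nonnegative matrix $M$ over $\mathcal F$ and an integer $k$ such that $\operatorname{fact}_+(M,k)$ is strongly equivalent to $X(f)$. If $\mathcal F=\mathbb Q$, then $M$ and $k$ can be found in polynomial time, where $f$ is given as a list of monomials with coefficients and exponents in unary.*

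### Previous work

Shitov's proof passes through matrices with unknown entries. It starts from the variable gadget of [6], builds from it a second gadget that makes distant unknowns equal, and iterates that construction. Two further gadgets encode sums and products.

Dobbins, Holmsen and Miltzow [4] gave a geometric proof, which they describe as arguably easier, of the corresponding theorem for nested polytopes. They start from a normal form for polynomial systems due to [1], rearrange it into an array, and glue together three kinds of polytope gadgets. These are the simplest proofs I know of.

Less was known in the case $k=\operatorname{rank}M$. Vavasis [8] proved that the decision problem in this case is NP-hard and is equivalent to a geometric problem called Intermediate Simplex. Shitov [5] gave a real matrix of rank five that has a nonnegative factorization of size five, but none over the field generated by its entries. Universality in this case is left open in [7, Section 2]. Whether Intermediate Simplex requires irrational coordinates is listed as open in [4].

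### What is new

We give a direct proof of the following stronger statement.

**Theorem 1.** *For every $f\in\mathcal F[t_1,\dots,t_n]$ there are an integer $k$ and a nonnegative matrix $M$ over $\mathcal F$, of rank $k$ and with $k+1$ columns, with the following property. Over every ordered field $\mathcal K\supseteq\mathcal F$ there is a bijection*
$$\Phi:X(f)\to\operatorname{fact}_+(M,k)$$
*whose coordinates are polynomials over $\mathcal F$ and include $t_1,\dots,t_n$. If $\mathcal F=\mathbb Q$, then $M$ and $k$ can be found in polynomial time, even when the coefficients and exponents of $f$ are written in binary.*

After a permutation of coordinates, $\Phi^{-1}$ is a rational projection. So Theorem 1 contains the Universality Theorem.

The proof, in Sections 2–4, uses no incomplete matrices, no gluing or iteration of gadgets, and no outside results. A triangular submatrix labels the $k$ summands and fixes their shape. One summand then contains all the products $x_iy_j$ of two unknown vectors, and the remaining rows and column impose linear inequalities. Adding these inequalities shows that all of them are tight, which gives the desired equations and uniqueness at the same time.

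Two ingredients are standard. Factorizations of size $\operatorname{rank}M$ differ by a change of basis, as used in [8]. Degrees can be lowered by naming partial products, as in [7].

**Notation.** Inequalities between matrices are entrywise. We write $I$ for an identity matrix, $J$ for an all-ones matrix, $\mathbf 1$ for an all-ones column and $e_i$ for a standard basis column, with sizes given by context. *Unitriangular* means lower triangular with ones on the diagonal. Finally, $\Delta=\{x\in\mathcal K^d: x\ge0,\ \sum_i x_i=1\}$.

## 2. Bordering a triangular matrix

**Lemma 2.** *Let $T$ be a unitriangular $k\times k$ matrix, $U$ a matrix with $k$ columns and $v$ a column of length $k$, such that*
$$M=\begin{pmatrix}T&Tv\\ UT&UTv\end{pmatrix}\ge0 .$$
*Then $\operatorname{fact}_+(M,k)$ is in bijection with the set of pairs $(W,H)$ of nonnegative unitriangular matrices satisfying*
$$WH=T,\qquad UW\ge0,\qquad Hv\ge 0. \tag{1}$$
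*The summand $A_s$ corresponding to $(W,H)$ is column $s$ of $\binom{W}{UW}$ times row $s$ of $(H\ \ Hv)$.*

*Proof.* These matrices $A_s$ are nonnegative and sum to $M$. The first nonzero row of $A_s$ is row $s$, so they have rank one and $A_1\succ\dots\succ A_k$. The two factors of $A_s$ are its own $s$th column and $s$th row, so the map is injective.

Now take any element of $\operatorname{fact}_+(M,k)$. Writing each summand as a nonnegative column times a nonnegative row gives
$$M=\begin{pmatrix}W\\W'\end{pmatrix}\begin{pmatrix}H&h\end{pmatrix}$$
with $W,H$ of size $k\times k$. Since $WH=T$, both are invertible. Some term in the expansion of $\det W$ is nonzero. So, after reordering the summands and rescaling their factors, we may assume that $W$ has ones on the diagonal.

Then $W\ge I$, so $0\le H\le WH=T$. Hence $H$ is lower triangular, so is $W=TH^{-1}$, and $H$ has ones on the diagonal. The equations $W'H=UT$ and $Wh=Tv$ give $W'=UW$ and $h=Hv$, so (1) holds. The given tuple is therefore a reordering of the image of $(W,H)$. Both tuples are decreasing, so they coincide. ∎

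## 3. The matrix

Let $C_1,\dots,C_m$ be nonnegative $d\times d$ matrices over $\mathcal F$ with $C_1+\dots+C_m=mJ$, and put
$$S=\{(x,y)\in\Delta\times\Delta:\ x^\top C_l\,y=1\text{ for }l=1,\dots,m\}.$$
Let $k=2d+m+1$. Using blocks of sizes $d,1,d,m$, define
$$T=\begin{pmatrix}I&0&0&0\\ \mathbf 1^\top&1&0&0\\ J&\mathbf 1&I&0\\ J&0&0&I\end{pmatrix},\qquad v=\begin{pmatrix}\mathbf 1\\-1\\ \mathbf 1\\(1-d)\mathbf 1\end{pmatrix}.$$
Let $U$ be the matrix with the $1+md$ rows
$$u_0=(\mathbf 1^\top,\,-1,\,\mathbf 1^\top,\,0),\qquad u_{lj}=(-\sigma_{lj}e_j^\top,\,0,\,c_{lj}^\top,\,e_l^\top)\quad(1\le l\le m,\ 1\le j\le d),$$
where $c_{lj}$ is column $j$ of $C_l$ and $\sigma_{lj}$ is the sum of its entries. The matrix of Lemma 2 becomes
$$M_C=\left(\begin{array}{cccc|c}
I&0&0&0&\mathbf 1\\
\mathbf 1^\top&1&0&0&d-1\\
J&\mathbf 1&I&0&d\,\mathbf 1\\
J&0&0&I&\mathbf 1\\ \hline
d\,\mathbf 1^\top&d-1&\mathbf 1^\top&0&d^2+1\\
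\mathbf 1^\top+\sigma_{lj}(\mathbf 1-e_j)^\top&\sigma_{lj}&c_{lj}^\top&e_l^\top&(d-1)\sigma_{lj}+1
\end{array}\right),$$
where the last line stands for one row for each pair $(l,j)$. This matrix is visibly nonnegative. It has $k+1$ columns, and it has rank $k$ because it equals $\binom IU\,T\,(I\ \ v)$.

**Lemma 3.** *There is a bijection $S\to\operatorname{fact}_+(M_C,k)$ whose coordinates are polynomials over $\mathcal F$ and include $x_1,\dots,x_d$.*

*Proof.* We find all the pairs $(W,H)$ of Lemma 2. If $W,H$ are nonnegative and unitriangular with $WH=T$, then $W\le T$ and $H\le T$. So both vanish wherever $T$ does. Multiplying out the blocks shows that such pairs are exactly
$$W=\begin{pmatrix}I&0&0&0\\(\mathbf 1-y)^\top&1&0&0\\J-Z&x&I&0\\R&0&0&I\end{pmatrix},\qquad
H=\begin{pmatrix}I&0&0&0\\y^\top&1&0&0\\Z-xy^\top&\mathbf 1-x&I&0\\J-R&0&0&I\end{pmatrix},$$
where
$$0\le x,y\le\mathbf 1,\qquad xy^\top\le Z\le J,\qquad 0\le R\le J. \tag{2}$$

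For such a pair,
$$\begin{aligned}
u_0W&=\big(y^\top+\mathbf 1^\top(J-Z),\ \ \mathbf 1^\top x-1,\ \ \mathbf 1^\top,\ \ 0\big),\\
u_{lj}W&=\big(-\sigma_{lj}e_j^\top+c_{lj}^\top(J-Z)+e_l^\top R,\ \ c_{lj}^\top x,\ \ c_{lj}^\top,\ \ e_l^\top\big),\\
Hv&=\big(\mathbf 1;\ \ y^\top\mathbf 1-1;\ \ (Z-xy^\top)\mathbf 1+x;\ \ \mathbf 1-R\mathbf 1\big).
\end{aligned}$$
By (2), negative entries can occur only in the second block of $u_0W$, in entry $j$ of $u_{lj}W$, and in the second and fourth blocks of $Hv$. So the conditions $UW\ge0$ and $Hv\ge0$ say exactly that, for all $l$ and $j$,
$$\sum_i x_i\ge1,\qquad R_{lj}\ge\sum_i (C_l)_{ij}Z_{ij},\qquad \sum_i y_i\ge 1,\qquad R\mathbf 1\le\mathbf 1. \tag{3}$$

Suppose that (2) and (3) hold. Since the $C_l$ have average $J$,
$$1\ \ge\ \frac1m\sum_{l,j}R_{lj}\ \ge\ \frac1m\sum_{l,i,j}(C_l)_{ij}Z_{ij}\ =\ \sum_{i,j}Z_{ij}\ \ge\ \Big(\sum_i x_i\Big)\Big(\sum_j y_j\Big)\ \ge\ 1 .$$
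Hence equality holds in $Z\ge xy^\top$ and everywhere in (3). That is, $x,y\in\Delta$,
$$Z=xy^\top,\qquad R_{lj}=\sum_i(C_l)_{ij}\,x_iy_j, \tag{4}$$
and $x^\top C_ly=\sum_jR_{lj}=1$ for every $l$. Thus $(x,y)\in S$, and $(x,y)$ determines $(W,H)$.

Conversely, let $(x,y)\in S$ and define $Z$ and $R$ by (4). Then $Z\le J$, and $R$ is nonnegative with all row sums equal to $1$. So (2) and (3) hold.

Lemma 2 now gives the bijection, and (4) shows that it is polynomial over $\mathcal F$. The entry of $A_{d+1}$ in position $(d+1+i,\ d+1)$ is $x_i$. ∎

## 4. Proof of Theorem 1

It remains to put $X(f)$ in the form $S$. Write $f=a_0+\sum_{i=1}^r a_i\mu_i$, with zero coefficients allowed, where the monomials $\mu_i$ satisfy
$$\mu_i=t_i\quad(i\le n),\qquad \mu_i=\mu_{p(i)}\mu_{q(i)}\ \text{ with }\ p(i),q(i)<i\quad(i>n).$$
Let $d=2r$, and consider the following equations on $\Delta\times\Delta$:
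$$x=y,\qquad x_i+x_{r+i}=\tfrac1r\ \ (i\le r),\qquad x_i=r\,x_{p(i)}y_{q(i)}\ \ (n<i\le r),\qquad a_0+r\sum_{i=1}^r a_ix_i=0 .$$
Their solutions are exactly
$$x=y=\tfrac1r\big(\mu_1(t),\dots,\mu_r(t),\,1-\mu_1(t),\dots,1-\mu_r(t)\big)^\top,\qquad t\in X(f). \tag{5}$$
Indeed, these points are clearly solutions. Conversely, given a solution, put $t_i=rx_i$ for $i\le n$. The second group of equations gives $t\in[0,1]^n$. The first and third give $rx_i=\mu_i(t)$ for all $i\le r$, and the last equation gives $f(t)=0$.

Write the equations as $g_1=\dots=g_{m-1}=0$, and add the redundant equation $g_m=0$, where $g_m=-(g_1+\dots+g_{m-1})$. Choose a positive $N\in\mathcal F$ with $N\ge|g_l(e_i,e_j)|$ for all $l,i,j$, and set
$$(C_l)_{ij}=1+g_l(e_i,e_j)/N .$$
These matrices are nonnegative and sum to $mJ$. Each $g_l$ is affine in $x$ and in $y$ separately, so
$$x^\top C_ly=1+g_l(x,y)/N\qquad\text{on }\Delta\times\Delta .$$
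Hence $S$ is the set (5).

Take $M=rM_C$. Let $\Phi$ be the map (5), followed by the bijection of Lemma 3, followed by multiplication by $r$. It is a polynomial bijection from $X(f)$ onto $\operatorname{fact}_+(M,k)$, and its coordinates include $rx_i=t_i$ for $i\le n$. The matrix $M$ does not depend on $\mathcal K$.

Finally, let $\mathcal F=\mathbb Q$. Repeated squaring produces a list $\mu_1,\dots,\mu_r$ in time polynomial in the binary length of $f$. We have $d,m,k=O(r)$, and the entries of $M$ are given by the explicit formulas above. So $M$ and $k$ are computed in polynomial time. ∎

## 5. Consequences

The *nonnegative rank* of $M$ over $\mathcal K$ is the least number of nonnegative rank-one matrices over $\mathcal K$ with sum $M$. It lies between the rank and the number of columns. For the matrix of Theorem 1 it is therefore $k$ if $X(f)\neq\emptyset$, and $k+1$ otherwise.

The first corollary strengthens both the $\exists\mathbb R$-completeness result of [7] and the NP-hardness result of [8].

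**Corollary 4.** *Deciding whether the real nonnegative rank of a nonnegative rational matrix equals its rank is $\exists\mathbb R$-complete. This holds even when the number of columns exceeds the rank by one.*

*Proof.* The rank is computable in polynomial time, so membership in $\exists\mathbb R$ is clear. By [1], it is $\exists\mathbb R$-hard to decide whether a system of equations of the forms $z_a=1$, $z_a+z_b=z_c$ and $z_az_b=1$ has a solution in $[\frac12,2]^n$. Substitute $z_i=(1+3t_i)/2$, let $f$ be the sum of the squared differences between the two sides of each equation, and apply Theorem 1. ∎

Cohen and Rothblum [3] asked whether the rational and real nonnegative ranks of a rational matrix always agree. Counterexamples were found in [2] and [6]. The next corollary gives counterexamples whose real nonnegative rank equals their rank.

**Corollary 5.** *For every real algebraic number $\alpha$ there is a nonnegative rational matrix, of some rank $k$, whose nonnegative rank over a subfield $\mathcal K\subseteq\mathbb R$ is $k$ if $\alpha\in\mathcal K$ and $k+1$ otherwise.*

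*Proof.* Let $P$ be the minimal polynomial of $\alpha$. Choose rationals $a<b$ such that $\alpha$ is the only root of $P$ in $[a,b]$. Apply Theorem 1 to $f(t)=P(a+(b-a)t)$. ∎

**Example.** In Section 3, take $d=2$, $m=3$ and
$$C_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad C_2=\begin{pmatrix}2&0\\0&0\end{pmatrix},\qquad C_3=\begin{pmatrix}0&1\\3&2\end{pmatrix}.$$
On $\Delta\times\Delta$, the equations of $S$ reduce to $x_1=y_1$ and $2x_1y_1=1$. So $M_C$ is a $15\times9$ matrix of rank $8$, with entries in $\{0,\dots,5\}$, that has exactly one real nonnegative factorization of size $8$. That factorization has an entry equal to $1/\sqrt2$.
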